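\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\B{\mathfrak B}
\def\C{\mathfrak C}
\def\D{\mathfrak D}
\def\X{\mathfrak X}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\Z{\mathbb Z}
\def\CC{\mathbb C}
\def\gl{\mathfrak{gl}}
\def\kk{\mathbf k}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Lowering operators and chains of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_{\mu,\lambda}$ be a non-zero $\GL(n-1)$-high weight vector of a
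costandard $\GL(n)$-module in characteristic $p>0$. We give a necessary and
sufficient combinatorial condition for some element of the negative part of the
hyperalgebra to take $f_{\mu,\lambda}$ to $f_{\nu,\lambda}$ in two cases:
$\nu$ arises from $\mu$ by removing $d<p$ nodes that form a chain of
consecutive residues, possibly in several rows, or by moving $d<p$ nodes from
one row to another. We also reduce the description of the $\GL(n-1)$-high
weight vectors of irreducible modules to $p$-restricted highest weights.
As a consequence, we solve the one-row case of the modular branching problem in
every level and, for $p>2$, find all high weight vectors and the socle of the
second level.
\end{abstract}

\maketitle

\section{Introduction}

The lowering operators of Carter and Lusztig~\cite{CL} were modified by
Kleshchev~\cite{K} so as to produce all $\GL(n-1)$-high weight vectors in the
first level of an irreducible $\GL(n)$-module $L_n(\lambda)$ in
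characteristic~$p$. Brundan, Kleshchev and Suprunenko~\cite{BKS} reached higher
levels by applying these operators repeatedly. Shchigolev~\cite{S1} determined
when one of Kleshchev's operators takes a given high weight vector to another
one, thereby removing or moving one node.

The strongest later results known to us are also Shchigolev's. In~\cite{S2} he
studied a particular family of operators that remove or move $d<p$ nodes of one
row, which gives sufficient conditions for such steps to be possible.
In~\cite{S3} he used a larger family to find an exact criterion for removing
$d<p$ nodes from one row of $\lambda$ itself. The introduction of~\cite{S3}
leaves open how to apply this larger family to an arbitrary high weight vector,
and points out that the criterion fails for $d\ge p$.

In this paper we start from an arbitrary high weight vector and allow
\emph{all} elements of the negative part of the hyperalgebra.
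Theorem~\ref{t:remove} is an exact criterion for removing a chain of $d<p$
nodes, and Theorem~\ref{t:move} is an exact criterion for moving $d<p$ nodes.
For chains lying in one row, this provides the iteration sought in~\cite{S3}
and shows that no further enlargement of the family of operators can improve
it. Chains lying in several rows give vectors that no iteration of one-row
steps can reach (Remark~\ref{r:example}). The bound $d<p$ for one-row steps is
automatic if $\lambda$ is $p$-restricted, and Theorem~\ref{t:digits} reduces
the description of the high weight vectors of $L_n(\lambda)$ to that case.
We deduce a criterion for removing any number of nodes from one row of
$\lambda$ and, for $p>2$, a description of the high weight vectors and the socle
of the whole second level (Theorem~\ref{t:separated} and
Corollary~\ref{c:main}). We do not describe all high weight vectors in all
levels.

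Instead of commuting raising operators past explicit lowering operators, we
express one coefficient of the resulting vector as an iterated residue.
A degree count for this residue gives the necessary conditions. The same
count, applied to a deformation of the weights in characteristic zero, gives
sufficiency. The residue comes from the Gelfand--Tsetlin formulas~\cite{M}, and
its kernel has the form familiar from the shuffle algebras of Feigin and
Odesskii. Auxiliary variables and the use of the integer plane already occur
in~\cite{S3}. Matching conditions and the removal of a segment spread over
several rows have analogues for complex representations of $p$-adic groups in
the work of Lapid and M\'\i nguez~\cite{LM} and Chan~\cite{C}; their results are
not used here.

We fix an algebraically closed field $K$ of characteristic $p>0$ and an integer
$n>1$. Congruences are modulo $p$. Intervals of integers are written $[i..j]$,
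$[i..j)$, and $\delta_{\mathcal P}\in\{0,1\}$ is the truth value of
$\mathcal P$. The hyperalgebra of $\GL(n)$ is $U(n)$. The matrix units in
positions $(k,k+1)$ and $(k+1,k)$ are $E_k$ and $F_k$, and $U^-(n)$ is the
subalgebra generated by all divided powers $F_k^{(m)}$; see~\cite{J}. Let
$\varepsilon_1,\ldots,\varepsilon_{n-1}$ be the standard basis of $\Z^{n-1}$
and $\varepsilon_n=0$. The node in row $k$ and column $m$ has \emph{content}
$m-k$; its \emph{residue} is the content modulo~$p$.

For a dominant $\lambda\in\Z^n$, we realize the costandard module
$\nabla_n(\lambda)$ as the space of regular functions $\varphi$ on $\GL(n)$
with $\varphi(bg)=\lambda(b)\varphi(g)$ for all $b$ in the lower triangular
group $B^-$. The action is by right translations. Let $P_k$ be the minor with
rows and columns $1,\ldots,k$. For $k<n$, let $Q_k$ be the minor with rows
$1,\ldots,k$ and columns $1,\ldots,k-1,n$. For $\mu\in\Z^{n-1}$ put
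\begin{equation}\label{e:f}
f_{\mu,\lambda}=P_n^{\lambda_n}\prod_{k=1}^{n-1}
P_k^{\mu_k-\lambda_{k+1}}Q_k^{\lambda_k-\mu_k}.
\end{equation}
For an upper unitriangular matrix $g$ we have $P_k(g)=1$ and $Q_k(g)=g_{k,n}$.
The Gauss decomposition therefore shows that the open set $\Omega$ where no
$P_k$ or $Q_k$ vanishes is a single double coset of $B^-$ and the upper
triangular subgroup of $\GL(n-1)$.

This gives the known description (cf.~\cite{BKS}) of the $\GL(n-1)$-high weight
vectors of $\nabla_n(\lambda)$, which we simply call \emph{high weight
vectors}. They are the multiples of those $f_{\mu,\lambda}$ for which
$\lambda_k\ge\mu_k\ge\lambda_{k+1}$ for all $k$; we then write
$\mu\longleftarrow\lambda$. The \emph{level} of $f_{\mu,\lambda}$ is
$\sum_{k<n}(\lambda_k-\mu_k)$. Put
$\bar\lambda=(\lambda_1,\ldots,\lambda_{n-1})$. The vector
$f_\lambda=f_{\bar\lambda,\lambda}$ generates $L_n(\lambda)=U^-(n)f_\lambda$,
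and $\mu$ is called \emph{normal} for $\lambda$ if
$f_{\mu,\lambda}\in L_n(\lambda)$.

For $\sigma=(\sigma_1,\ldots,\sigma_m)$ put
$\sigma^*=(-\sigma_m,\ldots,-\sigma_1)$. Let $w_0$ and $w_1$ be the
antidiagonal permutation matrices of $\GL(n)$ and $\GL(n-1)$. The substitution
$g\mapsto w_0\,{}^tg^{-1}w_1$ defines a bijection
$\nabla_n(\lambda)\to\nabla_n(\lambda^*)$, which we call \emph{duality}. It
respects $\GL(n)$-submodules and $\GL(n-1)$-submodules and takes
$Kf_{\mu,\lambda}$ to $Kf_{\mu^*,\lambda^*}$.

\section{Iterated residues}

In this section, either $R=K$ and $\lambda,\mu$ are integer weights, or $R$ is
a ring with $\Z_{(p)}\subset R\subset\CC$ and $\lambda\in R^n$,
$\mu\in R^{n-1}$ are arbitrary. We put
$$
x_k=\mu_k-k,\qquad y_k=\lambda_{k+1}-k\qquad(1\le k<n).
$$
Let $\mathcal F_R$ be the ring of polynomials over $R$ in the matrix entries,
with all $P_k$ and $Q_k$ inverted. We regard~(\ref{e:f}) as a formal generator
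of a free $\mathcal F_R$-module, on which $\gl_n(R)$ acts by the Leibniz rule.
For $e\in\Z^{n-1}$, this module contains
$f_{\mu-e,\lambda}=\prod_k(Q_k/P_k)^{e_k}f_{\mu,\lambda}$. Let $g_0$ be the
upper triangular matrix with all entries on and above the diagonal equal to
$1$, and put $\ev(\varphi f_{\mu,\lambda})=\varphi(g_0)$ for
$\varphi\in\mathcal F_R$. Thus $\ev(f_{\mu-e,\lambda})=1$.

\begin{lemma}\label{l:unique}
Let $R=\CC$.
\begin{enumerate}
\item If $w\in U(\gl_n)f_{\mu,\lambda}$ has $\gl_{n-1}$-weight $\sigma$ and is
killed by $E_1,\ldots,E_{n-2}$, then $w=\ev(w)f_{\sigma,\lambda}$.
\item The module $U(\gl_n)f_\lambda$ is irreducible of highest weight
$\lambda$. If it contains $f_{\bar\lambda-e,\lambda}$, then all $e_k\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Left and right translations commute, so $w/f_{\sigma,\lambda}$ is a left
$B^-$-invariant rational function. It is killed by the upper triangular
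subalgebra of $\gl_{n-1}$ and is therefore constant on $\Omega$. This
proves~(i). In the same way, if $w\in U(\gl_n)f_\lambda$ is killed by all
$E_k$, then $w/f_\lambda$ is constant, whence irreducibility. Finally, for any
$w\in U(\gl_n)f_\lambda$, the denominator of $w/f_\lambda$ involves only the
$P_k$. So its restriction to the upper unitriangular matrices is a polynomial.
For $w=f_{\bar\lambda-e,\lambda}$ this restriction is $\prod_kg_{k,n}^{e_k}$.
\end{proof}

For a word $\kk=(k_1,\ldots,k_N)$ in the letters $1,\ldots,n-1$, put
$F_\kk=F_{k_N}\cdots F_{k_1}$. The \emph{type} of $\kk$ is
$a=(a_1,\ldots,a_{n-1})$, where $a_k$ is the number of letters $k$. The weight
$\sigma$ of $F_\kk f_{\mu,\lambda}$ is given by
$a_k=\sum_{s\le k}(\mu_s-\sigma_s)$, and we call $a$ the type of $\sigma$ as
well. Let $\N_\sigma$ be the span of the vectors $F_\kk f_{\mu,\lambda}$ with
$\kk$ of this type. By the PBW theorem, the sum of all $\N_\sigma$ is stable
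under $\gl_{n-1}$. From now on, \emph{all types satisfy $0\le a_k<p$}. Over
$K$, the space $\N_\sigma$ is then the whole $\sigma$-weight space of
$U^-(n)f_{\mu,\lambda}$.

Fix a type $a$. For each $k$ take $a_k$ variables, called the variables of
\emph{column}~$k$. Let $\Lambda_a$ be the ring of polynomials over $R$ in all
these variables that are symmetric in each column. A \emph{cell} is a pair
$(k,c)\in[1..n)\times R$. A polynomial $\gamma\in\Lambda_a$ has a well defined
value $\gamma(\mathcal D)$ at every multiset $\mathcal D$ of cells having $a_k$
cells in column $k$ for each~$k$.

Let $C_k(u)$ be the Capelli determinant of $\gl_k$. Its coefficients are
central in $U(\gl_k(\Z))$, and we normalize it to act on a highest weight vector
of weight $\sigma$ by $\prod_{s\le k}(u-\sigma_s+s)$. Suppose that a monic
polynomial $C$ of degree $k$ and $Z=u^{a_k}+Z_1u^{a_k-1}+\cdots+Z_{a_k}$ satisfy
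$$
C(u)Z(u)=Z(u+1)\prod_{s\le k}(u-x_s).
$$
Comparing the coefficients of $u^{k+a_k-1}$ and of $u^{k+a_k-m-1}$, we express
$mZ_m$ as an integer polynomial in $Z_1,\ldots,Z_{m-1}$, the $x_s$ and the
coefficients of $C$. Since $a_k<p$, each $Z_m$ is a universal polynomial over
$\Z_{(p)}$ in the $x_s$ and the coefficients of $C$. Substitute $C_k(u)$ for $C$
in this polynomial, and assign the result to $(-1)^m$ times the $m$th elementary
symmetric function of column~$k$.

We obtain a ring homomorphism $\Lambda_a\to U(\gl_{n-1}(R))$,
$\gamma\mapsto\hat\gamma$, compatible with change of rings. If $\gamma$ involves
only column $k$, then $\hat\gamma$ is central in $U(\gl_k(R))$ and depends only
on $\gamma$, $a_k$ and $x_1,\ldots,x_k$. By construction,
$\hat\gamma w=\gamma(\mathcal D)w$ whenever
\begin{equation}\label{e:diagram}
C_k(u)w=\prod_{s\le k}(u-x_s)\prod_{(k,c)\in\mathcal D}\frac{u-c+1}{u-c}\;w
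\qquad\text{for }1\le k<n.
\end{equation}
If $\sigma$ has type $a$ and~(\ref{e:diagram}) holds for
$w=f_{\sigma,\lambda}$, we call $\mathcal D$ a \emph{diagram} of $\sigma$. For
example, if all $e_s\ge0$, then $\mu-e$ has the diagram formed by the cells
\begin{equation}\label{e:cells}
(k,x_s-m),\qquad 1\le s\le k<n,\quad 0\le m<e_s.
\end{equation}

Given a word $\kk$ of type $a$, name the variables $z_1,\ldots,z_N$ so that
$z_v$ belongs to column $k_v$, and put
$$
\Phi_\kk=\prod_{v}\frac{z_v-y_{k_v}}{z_v-x_{k_v}}
\prod_{\substack{v<w\\k_w=k_v}}\frac{z_w-z_v}{z_w-z_v+1}
\prod_{\substack{v<w\\k_w=k_v+1}}\frac{z_w-z_v+1}{z_w-z_v}.
$$
Let $R$ be $K$ or $\CC$. For $c\in R^N$ we write
$\Res_c=\Res_{z_N=c_N}\cdots\Res_{z_1=c_1}$. In the local variables
$\zeta_v=z_v-c_v$, this is the coefficient of $(\zeta_1\cdots\zeta_N)^{-1}$,
where the linear factors not vanishing at $c$ are treated as invertible power
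series and
\begin{equation}\label{e:expand}
\frac1{\zeta_w-\zeta_v}=\sum_{m\ge0}\zeta_v^m\zeta_w^{-m-1}\qquad(v<w).
\end{equation}

\begin{lemma}\label{l:residue}
For $\gamma\in\Lambda_a$, we have
$\ev(\hat\gamma F_\kk f_{\mu,\lambda})=\sum_{c\in R^N}\Res_c\gamma\Phi_\kk$.
\end{lemma}
\begin{proof}
We may assume that $\gamma$ has integer coefficients. Expand the inverse of
each denominator of $\Phi_\kk$ in negative powers of the variable of greatest
index in it. By the residue theorem, applied to $z_1,z_2,\ldots$ in turn, the
right-hand side is the coefficient of $(z_1\cdots z_N)^{-1}$ in the resulting
series. Hence both sides are given by universal polynomials over $\Z_{(p)}$ in
$\lambda$ and $\mu$. By Zariski density, it is enough to take $R=\CC$ and
integer weights with $\lambda_k\ge\mu_k\ge\lambda_{k+1}+N$.

Now $f_{\mu,\lambda}$ lies in the finite dimensional irreducible module of
highest weight $\lambda$. This module has a basis $\xi_T$ indexed by the
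Gelfand--Tsetlin patterns $T=(T_{k,s})_{1\le s\le k\le n}$ with
$T_{n,s}=\lambda_s$. Put $l_{k,s}=T_{k,s}-s$ and $l_s=\lambda_s-s$. The element
$C_k(u)$ acts on $\xi_T$ by $C_k^T(u)=\prod_s(u-l_{k,s})$, and
by~\cite[Theorem~2.3]{M}
$$
E_k\xi_T=-\sum_s\Res_{z=l_{k,s}}\frac{C^T_{k+1}(z)}{C^T_k(z)}\,
\xi_{T+\delta_{k,s}},\qquad
F_k\xi_T=\sum_s\Res_{z=l_{k,s}}\frac{C^T_{k-1}(z)}{C^T_k(z)}\,
\xi_{T-\delta_{k,s}}.
$$
Here $T\pm\delta_{k,s}$ is obtained by adding $\pm1$ to $T_{k,s}$. We scale the
basis so that its highest vector is $f_\lambda$. All patterns met below satisfy
$\lambda_{s+1}\le T_{k,s}\le\lambda_s$. The only pattern inequalities that a
step can break are therefore those of the form $T_{k,s}\le T_{k+1,s}$, and the
coefficient of such a step is zero.

Put $b_k=\sum_s(l_s-l_{k,s})$. As $g_0=\exp(E_1)\cdots\exp(E_{n-1})$, we have
$\ev(\xi_T)f_\lambda=E_1^{(b_1)}\cdots E_{n-1}^{(b_{n-1})}\xi_T$. If row $k+1$
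of $T$ is $(\lambda_1,\ldots,\lambda_{k+1})$, then $E_k^{(b_k)}$ replaces row
$k$ by $(\lambda_1,\ldots,\lambda_k)$ and multiplies by
$$
\pi_k(T)=\prod_{s\le k}\ \prod_{z=l_{k,s}+1}^{l_s}(z-y_k).
$$
This follows by induction on $b_k$, because $y_k=l_{k+1}+1$ and the residues of
$\prod_{s\le k}(z-l_s)/(z-l_{k,s})$ have sum $-b_k$. Thus
$\ev(\xi_T)=\prod_k\pi_k(T)\ne0$. For $\eta_T=\xi_T/\ev(\xi_T)$, we get
$$
F_k\eta_T=\sum_s\Res_{z=l_{k,s}}\frac{(z-y_k)C^T_{k-1}(z)}{C^T_k(z)}\,
\eta_{T-\delta_{k,s}}.
$$
The vector $f_{\mu,\lambda}$ is $\eta_T$ with $T_{k,s}=\mu_s$ for $k<n$, and for
this pattern $C^T_{k-1}/C^T_k=1/(z-x_k)$. Lowering an entry $l_{k,s}=c$
multiplies $C_k^T(z)$ by $(z-c+1)/(z-c)$. It remains to apply the last formula
$N$ times and use~(\ref{e:diagram}).
\end{proof}

A point $c$ can contribute to this sum only if each of its coordinates has the
form $x_k-m$ with $0\le m<N$. Such a point determines the multiset of cells
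$(k_v,c_v)$, and only finitely many multisets arise. The point contributes
nothing if $\gamma$ vanishes there to order $N^2$. We say that $\gamma$
\emph{isolates} a multiset $\mathcal D$ if $\gamma(\mathcal D)\ne0$ and $\gamma$
vanishes to order at least $N^2$ at all the other multisets of this finite list.
Such a $\gamma$ exists, since symmetric polynomials separate multisets. It can
be chosen over $\mathbb F_p$ if all the cells are defined over $\mathbb F_p$.

For a finite multiset $\E$ of cells, let $\gamma_\E\in\Lambda_a$ be the product
of $z-c$ over all $(k,c)\in\E$ and all variables $z$ of column $k$.

\begin{definition}
A set $I$ of cells of $\mathcal D$ is \emph{closed} if each $(k,c)\in I$ occurs
in $\mathcal D$ exactly once, and those of the cells $(k,c+1)$, $(k-1,c)$ that
occur in $\mathcal D$ belong to $I$. A cell $(k,c)\in I$ is \emph{terminal} if
neither $(k,c+1)$ nor $(k+1,c)$ belongs to $I$. We write $t(I)$, $x(I)$, $y(I)$
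for the numbers of terminal cells, of cells $(k,x_k)$ and of cells $(k,y_k)$ in
$I$, and $\E(I)$ for the number of members of $\E$ in $I$, counted with
multiplicity.
\end{definition}

Note that $t(I)\ge1$ if $I$ is non-empty, since the last column of $I$ has fewer
than $p$ cells.

\begin{lemma}\label{l:count}
Let $R$ be $K$ or $\CC$, let $\mathcal D$ be a diagram of $\sigma$, and suppose
that $f_{\sigma,\lambda}\in\hat\gamma_\E\N_\sigma$. Then every closed set $I$
satisfies
$$
y(I)+\E(I)+t(I)\le x(I).
$$
\end{lemma}
\begin{proof}
Let $\gamma$ isolate $\mathcal D$. Then
$\ev(\hat\gamma f_{\sigma,\lambda})=\gamma(\mathcal D)\ne0$. By
Lemma~\ref{l:residue}, we have $\Res_c\gamma\gamma_\E\Phi_\kk\ne0$ for some word
$\kk$ and some point $c$ whose multiset of cells is $\mathcal D$. We estimate
the total degree of a monomial of the local expansion in the variables $\zeta_v$
whose cells lie in $I$.

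Let $v<w$. The pair $v,w$ gives a denominator $\zeta_w-\zeta_v$ if the cell of
$w$ is $(k_v,c_v-1)$ or $(k_v+1,c_v)$. If this cell is not in $I$,
then~(\ref{e:expand}) contributes a non-negative degree. If it is in $I$, then
so is the cell of $v$, and the contribution is $-1$. We assign such a
denominator to the cell of $w$ if $k_w=k_v$ and to the cell of $v$ otherwise.

A cell of $I$ receives at most two denominators, and a terminal cell receives
none. If a cell $(k,b)$ receives two, then $(k,b+1)$, $(k,b)$, $(k+1,b)$ lie in
$I$ and their variables occur in this order. The first and the last of them
then give a numerator of degree $1$. Different cells give different numerators.
So the factors depending on two variables contribute at least $-|I|+t(I)$.
The other factors contribute at least $y(I)+\E(I)-x(I)$. The monomial
$(\zeta_1\cdots\zeta_N)^{-1}$ occurs and has degree $-|I|$, whence the
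inequality.
\end{proof}

\section{Removing a chain of nodes}

In this section and the next, $\mu\longleftarrow\lambda$ are integer weights.
We order $\Z^2$ componentwise. A map $\theta$ between subsets of $\Z^2$ is
\emph{weakly decreasing} if $\theta(\alpha)\le\alpha$ for all $\alpha$, and
\emph{weakly increasing} if $\theta(\alpha)\ge\alpha$ for all $\alpha$.

\begin{definition}\label{d:chain}
A \emph{chain} for $\mu$ is a sequence $n>r_0\ge\cdots\ge r_{d-1}\ge1$ with
$1\le d<p$ and the following property. If we successively remove from $\mu$ the
last nodes of rows $r_0,\ldots,r_{d-1}$, then their contents are congruent to
$\rho,\rho-1,\ldots,\rho-d+1$, where $\rho=\mu_{r_0}-r_0$.
\end{definition}

Every constant sequence of length $d<p$ is a chain. Fix a chain and an integer
$j$ with $r_0<j\le n$; the case $j<n$ is needed in the next section. We put
\begin{align*}
\nu&=\mu-\varepsilon_{r_0}-\cdots-\varepsilon_{r_{d-1}}+d\varepsilon_j,\\
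\D&=\{(k,h):0\le h<d,\ r_h\le k<j\},\\
\B&=\{(k,h)\in\D:\lambda_{k+1}-k\equiv\rho-h\},\\
\C&=\{(k,h)\in\D:\nu_k-k\equiv\rho-h\}.
\end{align*}
Let $a$ be the type of $\nu$, so that $\D$ has $a_k$ points in column $k$. Over
$K$ we identify $(k,h)\in\D$ with the cell $(k,\rho-h)$.

Define $h_k\in[0..p)$ by $x_k\equiv\rho-h_k$, and let $\X$ be the set of points
$(k,h_k)$ lying in $\D$. Let $i_1>\cdots>i_q$ be the distinct rows of the chain.
Then $0=h_{i_1}<\cdots<h_{i_q}$. The minimal points of $\D$ are the
\emph{corners} $(i_b,h_{i_b})$. For $1\le b<q$, we call $(i_b,h_{i_{b+1}})$ the
$b$th \emph{junction}; it lies above the $b$th and the $(b+1)$th corners. In the
columns $i_1,\ldots,i_q$, the set $\X$ consists of the corners and, as $d<p$,
the set $\C$ consists of the junctions. In the other columns $\X$ and $\C$
coincide. Consequently
\begin{equation}\label{e:XC}
|\X|=|\C|+1,\qquad|I\cap\X|>|I\cap\C|
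\end{equation}
for every non-empty \emph{lower set} $I$, that is, a subset of $\D$ that
contains with each point all smaller points of $\D$.

\begin{lemma}\label{l:necessary}
Suppose that $f_{\nu,\lambda}\in U^-(n)f_{\mu,\lambda}$. Then there is a weakly
decreasing injection $\B\to\C$. If $j<n$, then also $\nu_j-j\equiv\rho$.
\end{lemma}
\begin{proof}
If $j<n$, then $C_j(u)$ commutes with every $F_\kk$ of type $a$, so it has the
same eigenvalue on $f_{\mu,\lambda}$ and $f_{\nu,\lambda}$. This means that
$(u-\rho+d)(u-x_j-d)=(u-\rho)(u-x_j)$ in $K[u]$, whence $x_j+d\equiv\rho$.
It follows that $\D$ is a diagram of $\nu$, both for $j<n$ and for $j=n$.

Every lower set $I$ is closed. Start at a corner lying in $I$ and increase the
first coordinate, staying in $I$, until a junction is reached or no further
step is possible. In the latter case we end at a terminal cell. Different
corners lead to different points. Hence $|I\cap\X|\le|I\cap\C|+t(I)$, and
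Lemma~\ref{l:count} with empty $\E$ gives $|I\cap\B|\le|I\cap\C|$. Applied to
the lower sets generated by subsets of $\B$, this is Hall's condition for the
existence of the injection.
\end{proof}

For the converse we need a residue that does not vanish. Put
$F^a=F_{j-1}^{a_{j-1}}\cdots F_1^{a_1}$.

\begin{lemma}\label{l:nonzero}
Suppose that there is a weakly decreasing injection $\B\to\C$. Let $R=K$, let
$\E$ consist of $|\C|-|\B|$ copies of the cell $(j-1,\rho-d+1)$, and let
$\gamma$ isolate $\D$. Then
$\ev(\hat\gamma_\E\hat\gamma F^af_{\mu,\lambda})\ne0$.
\end{lemma}
\begin{proof}
For $\alpha\in\D$ put
$$
\omega(\alpha)=\delta_{\alpha\in\B}-\delta_{\alpha\in\X}
+(|\C|-|\B|)\delta_{\alpha=(j-1,d-1)},
$$
and extend $\omega$ additively to subsets. The point $(j-1,d-1)$ lies in no
proper lower set. So the injection and~(\ref{e:XC}) give
\begin{equation}\label{e:omega}
\omega(\D)=-1,\qquad\omega(I)<0\ \text{ for every non-empty lower set }I.
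\end{equation}

In Lemma~\ref{l:residue}, only the points with multiset of cells $\D$
contribute. They correspond to the orderings of the columns of $\D$. We index
the local variables by $\D$, and for $\alpha=(k,h)$ we write
$\alpha^-=(k,h-1)$ and $\alpha^+=(k+1,h)$. If every column is ordered by
increasing $h$, then the integrand is an invertible power series times
$$
\Psi=\prod_{\alpha\in\D}\zeta_\alpha^{\omega(\alpha)}
\prod_{\alpha\in\D\setminus\{(j-1,0)\}}
\left(\frac{\delta_{\alpha^-\in\D}}{\zeta_\alpha-\zeta_{\alpha^-}}
+\frac{\delta_{\alpha^+\in\D}}{\zeta_{\alpha^+}-\zeta_\alpha}\right).
$$
Indeed, the vanishing numerators in two variables are the
$\zeta_{\alpha^+}-\zeta_{\alpha^-}$ with $\alpha^-,\alpha^+\in\D$. In that case
$\alpha\in\D$, and this numerator appears on adding the two fractions. The
function $\Psi$ is homogeneous of degree $-|\D|$. For any other ordering, one of
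the denominators $\zeta_\alpha-\zeta_{\alpha^-}$ is missing, so all monomials
have greater degree and the residue is zero. It remains to prove that the
coefficient of $\prod_\alpha\zeta_\alpha^{-1}$ in $\Psi$ is $1$.

We eliminate the points one at a time, always taking the greatest point
$\alpha$ in the first remaining column, and show that~(\ref{e:omega}) and the
form of $\Psi$ persist. Suppose that more than one point remains. The variable
$\zeta_\alpha$ occurs only in $\zeta_\alpha^{\omega(\alpha)}$ and in the bracket
indexed by $\alpha$.

If $\omega(\alpha)\ge0$, then $\{\alpha\}$ is not a lower set, so
$\beta=\alpha^-$ is a remaining point. If $\omega(\alpha)<0$, then
$\beta=\alpha^+$ is a remaining point: otherwise $\alpha$ would be the greatest
remaining point, and its complement would be a lower set with
$\omega$-value $-1-\omega(\alpha)\ge0$. In both cases~(\ref{e:expand}) shows
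that exactly one of the two fractions contributes to the coefficient of
$\zeta_\alpha^{-1}$, and its contribution is $\zeta_\beta^{\omega(\alpha)}$.
Thus we delete $\alpha$ and add $\omega(\alpha)$ to $\omega(\beta)$.

Let $I$ be a lower set after the deletion. If $\beta\in I$, then
$I\cup\{\alpha\}$ was a lower set before it. If $\beta\notin I$, then $I$ has no
point above $\alpha$, so $I$ itself was a lower set. Hence~(\ref{e:omega}) is
preserved. In the end only $\zeta_{(j-1,0)}^{-1}$ is left.
\end{proof}

We now construct the lowering operator. Let $\theta:\B\to\C$ be a weakly
decreasing injection. Choose algebraically independent
$t_1,\ldots,t_{n-1}\in\CC$ and put $\mathcal O=\Z_{(p)}[t_1,\ldots,t_{n-1}]$.
\emph{Reduction} means the homomorphism $\mathcal O\to K$ that sends every
$t_s$ to $0$. Suppose that each row $s$ is given a \emph{colour}
$\kappa_s\in\{0,t_1,\ldots,t_{n-1}\}$; the colours will be chosen in the proofs
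of the theorems. We put
\begin{equation}\label{e:lift}
\tilde x_s=\rho-h_s+\kappa_s,\qquad
\tilde y_k=\rho-h+\kappa_s\ \text{ if }(k,h)\in\B\text{ and }
\theta(k,h)\text{ is in column }s,
\end{equation}
and $\tilde y_k=y_k$ if $\B$ has no point in column $k$. This makes sense
because each column has at most one point of $\B$. Together with
$\tilde\lambda_1=\lambda_1$, these numbers define weights $\tilde\mu$,
$\tilde\lambda$ over $\mathcal O$ that reduce to $\mu$, $\lambda$. Put
$\tilde\nu=\tilde\mu+\nu-\mu$. Let $\E$ contain one cell
$(j-1,\rho-d+1+\kappa_s)$ for each point $(s,h)\in\C\setminus\im\theta$.

Consider the sequences $e=(e_1,\ldots,e_{j-1})$ of non-negative integers with
sum $d$. We call $e$ a \emph{tiling} if the \emph{tiles} $[h_s..h_s+e_s)$ with
$e_s>0$ partition $[0..d)$. As $d<p$, this holds if and only if the multiset of
the numbers $\tilde x_s-m$, $0\le m<e_s$, reduces to
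$\{\rho,\ldots,\rho-d+1\}$. We can therefore choose a symmetric polynomial
$\chi$ over $\mathcal O$ in the variables of column $j-1$ that vanishes at this
multiset for every $e$ that is not a tiling, and whose reduction does not vanish
at $(\rho,\ldots,\rho-d+1)$. Choose also $\gamma\in\Lambda_a$ with integer
coefficients whose reduction isolates $\D$. With hats formed relative to
$\tilde\mu$, we put
$$
S=\hat\gamma_\E\,\hat\chi^{\,|\D|!}\,\hat\gamma\,F^a\in U(\gl_j(\mathcal O)).
$$

\begin{lemma}\label{l:operator}
\begin{enumerate}
\item The vector $Sf_{\tilde\mu,\tilde\lambda}$ is non-zero. If it is killed by
$E_1,\ldots,E_{n-2}$, then $f_{\nu,\lambda}\in U^-(n)f_{\mu,\lambda}$.
\item Let $\mu'=(\tilde\mu_1,\ldots,\tilde\mu_{j-1})$ and $\lambda'\in\CC^j$,
and use the notation of Section~2 for $\gl_j$ and $f_{\mu',\lambda'}$. If
$Sf_{\mu',\lambda'}\ne0$, then some product of the operators
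$E_1,\ldots,E_{j-2}$ takes this vector to a non-zero multiple of a vector
$f_{\mu'-e,\lambda'}\in\hat\gamma_\E\N_{\mu'-e}$, where
$$
0\le e_1+\cdots+e_k\le a_k\ \text{ for }k<j,\qquad e_1+\cdots+e_{j-1}=d.
$$
If all $e_s\ge0$, then $e$ is a tiling.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{l:nonzero}, the element
$c=\ev(Sf_{\tilde\mu,\tilde\lambda})\in\mathcal O$ has non-zero reduction. Under
the hypothesis, Lemma~\ref{l:unique}(i) gives
$Sf_{\tilde\mu,\tilde\lambda}=cf_{\tilde\nu,\tilde\lambda}$. This identity is
defined over $\mathcal O$, so we may reduce it. The left-hand side then lies in
$U^-(n)f_{\mu,\lambda}$, since this space is stable under $\gl_{n-1}$.

(ii) Take a longest product that does not kill the vector, and apply
Lemma~\ref{l:unique}(i). The product commutes with $\hat\gamma_\E$ and
$\hat\chi$. Hence
$f_{\mu'-e,\lambda'}\in\hat\gamma_\E\hat\chi^{\,|\D|!}\N_{\mu'-e}$, with $e$ as
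stated. Since $\dim\N_{\mu'-e}\le|\D|!$, the operator $\hat\chi$ is injective on
$\hat\chi^{\,|\D|!}\N_{\mu'-e}$. If $e$ is non-negative and not a tiling, then
$\hat\chi f_{\mu'-e,\lambda'}=0$ by~(\ref{e:cells}), a contradiction.
\end{proof}

\begin{theorem}\label{t:remove}
Let $r_0\ge\cdots\ge r_{d-1}$ be a chain for $\mu$, let
$\nu=\mu-\varepsilon_{r_0}-\cdots-\varepsilon_{r_{d-1}}$, and define $\B$ and
$\C$ with $j=n$. The space $U^-(n)f_{\mu,\lambda}$ contains a non-zero high
weight vector of weight $\nu$ if and only if there is a weakly decreasing
injection $\B\to\C$.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{l:necessary}. Let $\theta$ be such an injection. Give
the rows $i_1,\ldots,i_q$ the colour $0$ and every other row $s$ the colour
$t_s$. To each $\alpha=(s,h)\in\C$ we attach a \emph{marker}. It is the cell
$(k,\tilde y_k)$ if $\alpha=\theta(k,h')$, and the corresponding member of $\E$
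if $\alpha\notin\im\theta$. In both cases the marker has the form
\begin{equation}\label{e:marker}
(k,\rho-h'+\kappa_s)\qquad\text{with }s\le k<n,\quad h\le h'<d.
\end{equation}
Apply Lemma~\ref{l:operator}(ii) with $\lambda'=\tilde\lambda$, and put
$\sigma=\tilde\mu-e$. It suffices to show that $\sigma=\tilde\nu$, for then the
product of raising operators is empty and Lemma~\ref{l:operator}(i) applies.

We first show that all $e_s\ge0$. By the PBW theorem,
$f_{\sigma,\tilde\lambda}$ lies in a $\gl_{n-1}$-quotient of
$\operatorname{Sym}^d(V^*)\otimes M(\tilde\mu)$, where $V$ is the natural module
and $M(\tilde\mu)$ is the Verma module. So the irreducible module of highest
weight $\sigma$ is a composition factor of some $M(\tilde\mu-e')$ with all
$e'_s\ge0$. By the theorem of Bernstein, Gelfand and
Gelfand~\cite[Theorem~5.1]{H}, the sequence $(\tilde x_s-e_s)_s$ is obtained
from $(\tilde x_s-e'_s)_s$ by repeatedly exchanging two entries of which the
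earlier exceeds the later by a positive integer. Only rows of colour $0$ can
take part. On these rows $\tilde x_s$ increases with $s$. Therefore each
exchange preserves the property that the $s$th entry is at most $\tilde x_s$.

Thus $e$ is a tiling. By~(\ref{e:cells}), $\sigma$ has the diagram consisting of
the distinct cells $(k,\rho-h+\kappa_s)$, where $h$ is in the tile of row $s$
and $s\le k<n$. By Lemma~\ref{l:count}, a non-empty closed set $I$ contains
the markers of fewer than $x(I)$ points of $\C$.

Let $s$ be the row of the last tile $[h_s..d)$, and suppose that
$\kappa_s\ne0$. We have $d-h_s=e_s\le a_s$, so $(s,h_s)\in\D$ and hence
$(s,h_s)\in\C$. The cells coming from this tile form a closed set $I$ with
$x(I)=1$. It contains the marker of $(s,h_s)$ by~(\ref{e:marker}), a
contradiction.

So the last tile has colour $0$. Take the longest run of consecutive tiles of
colour $0$ that ends with it. Let these be the tiles of the rows $i_b$,
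$b\in J$. The cells coming from them form a closed set $I$. It consists of the
cells $(k,\rho-h)$ such that $(k,h)\in\D$ lies weakly above one of the corners
$(i_b,h_{i_b})$, $b\in J$. Thus $x(I)=|J|$. By~(\ref{e:marker}), $I$ contains
the marker of the $b$th junction whenever $b\in J$ or $b+1\in J$. A proper
subset $J$ of the vertices of a path meets at least $|J|$ edges: choose a vertex
outside $J$, and assign to each vertex of $J$ the edge leading towards it. Hence
$J=[1..q]$. The tiles are then exactly those of the rows $i_1,\ldots,i_q$, and
$\sigma=\tilde\nu$.
\end{proof}

\begin{remark}
Let the chain lie in one row. For $d=1$, the condition is the one
in~\cite{S1}; thus no element of $U^-(n)$ removes a node that Kleshchev's
operators cannot remove. For general $d$, the sufficient condition of~\cite{S2}
asks in addition that the injection take values in the line $h=0$. For
$\mu=\bar\lambda$, we obtain another form of~\cite[Theorem~1.1]{S3}.
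\end{remark}

\section{Moving several nodes}

Let $1\le i<j<n$ and $1\le d<p$. We use the notation of the previous section for
the chain $(i,\ldots,i)$. Thus $\nu=\mu-d\varepsilon_i+d\varepsilon_j$,
$\rho=\mu_i-i$ and $\D=[i..j)\times[0..d)$. Besides $\B$ and $\C$, we need the
set
$$
\C'=\{(k,h)\in\D:\nu_{k+1}-k\equiv\rho-h\}.
$$

\begin{theorem}\label{t:move}
The space $U^-(n)f_{\mu,\lambda}$ contains a non-zero high weight vector of
weight $\nu=\mu-d\varepsilon_i+d\varepsilon_j$ if and only if
$\nu_j-j\equiv\mu_i-i$ and there are a weakly decreasing injection $\B\to\C$ and
a weakly increasing injection $\B\to\C'$.
\end{theorem}
\begin{proof}
\emph{``Only if part''.} Lemma~\ref{l:necessary} gives the congruence and the
first injection. As $j<n$, the relation
$f_{\nu,\lambda}\in U^-(n)f_{\mu,\lambda}$ says that $f_{\nu,\lambda}$ lies in
the $\GL(n-1)$-submodule generated by $f_{\mu,\lambda}$. By duality, it also
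holds for $\lambda^*,\mu^*,\nu^*$, with $i,j,\rho$ replaced by $n-j$, $n-i$ and
a number congruent to $d-\rho-n$. The order reversing map
$(k,h)\mapsto(n-1-k,d-1-h)$ takes $\B$ and $\C'$ to the sets $\B$ and $\C$ of
the dual weights. A second application of Lemma~\ref{l:necessary} gives the
other injection.

\emph{``If part''.} Let $\theta:\B\to\C$ and $\tau:\B\to\C'$ be the injections.
We have $h_i=0$ and $h_j=d$. The set $\C$ has no point in column $i$, and $\C'$
has none in column $j-1$. So for $(k,h)\in\B$ we can write
$\theta(k,h)=(s,h_s)$ and $\tau(k,h)=(s'-1,h_{s'}-1)$, where
\begin{equation}\label{e:arrow}
i<s\le k<s'<j,\qquad h_s\le h<h_{s'}\le d.
\end{equation}
Draw an arrow $s\to s'$ for each point of $\B$, and one more arrow $i\to j$.
Since $\theta$ and $\tau$ are injective, the arrows divide $[1..n)$ into paths,
some of which may be single vertices. Both $s$ and $h_s$ increase along each
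path, and $i\to j$ is a whole path. Give each row the colour $t_s$, where $s$ is
the first vertex of its path. Then $\tilde x_s-\tilde x_{s'}$ is an integer only
for rows on the same path, and it is positive for $s\to s'$.

The $\gl_j(\CC)$-module $M$ generated by $f_{\tilde\mu,\tilde\lambda}$ has
highest weight $\lambda'=(\tilde\mu_1,\ldots,\tilde\mu_j)$. We first show that
$w=Sf_{\tilde\mu,\tilde\lambda}$ lies in its maximal submodule. By
Lemma~\ref{l:unique}(ii), this means that $Sf_{\lambda'}=0$.

Suppose not. Lemmas~\ref{l:operator}(ii) and~\ref{l:unique}(ii) give a tiling
$e$ with $e_s=0$ for $s<i$ and
$f_{\bar\lambda'-e,\lambda'}\in\hat\gamma_\E\N_{\bar\lambda'-e}$. For the vector
$f_{\lambda'}$, the parameters of Section~2 are $\tilde x_k$ and
$y'_k=\tilde x_{k+1}+1$. Take the longest run of consecutive tiles of one colour
that ends with the last tile. Let $[h_s..b)$, the tile of row $s$, be the first
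tile of this run. Either $b=d$, or $b=h_{s''}$ for a later vertex $s''$ of the
path through $s$. The set
$$
I=\{(k,\rho-h+\kappa_s):s\le k<j,\ h_s\le h<b\}
$$
is closed in the diagram of $\bar\lambda'-e$. Let $(k,\tilde x_k)\in I$. Then $k$
is on the path through $s$ and $h_k<b$. If there is an arrow $k\to k'$, then
$h_{k'}\le b$, so $(k'-1,y'_{k'-1})\in I$. If $k$ is the last vertex of the
path, then $b=d$ and $(k,h_k)\in\C\setminus\im\theta$, so $I$ contains a member
of $\E$. Therefore $x(I)\le y(I)+\E(I)$, contrary to Lemma~\ref{l:count}.

We return to $M$. A suitable product of $E_1,\ldots,E_{j-1}$ takes $w\ne0$ to a
non-zero vector killed by all these operators. It is also killed by
$E_j,\ldots,E_{n-2}$, which commute with $F_1,\ldots,F_{j-1}$. So it is a
multiple of some $f_{\sigma,\tilde\lambda}\in\N_\sigma$, and
$\sigma\ne\tilde\mu$ because $w$ lies in the maximal submodule. By
Lemma~\ref{l:operator}(i), it remains to show that $\sigma=\tilde\nu$.

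Put $x'_s=\sigma_s-s$. Comparing the eigenvalues of $C_j(u)$, we see that the
$x'_s$ are a permutation of the $\tilde x_s$. As $x'_s-\tilde x_s\in\Z$, this
permutation preserves each path. Write $c\preceq c'$ if $c'-c$ is a non-negative
integer. The numbers
$$
|\{s\le k:c\preceq\tilde x_s\}|-|\{s\le k:c\preceq x'_s\}|
$$
are non-negative, since $\tilde x_s$ decreases along each path. Taking them as
the multiplicities of the cells $(k,c)$, we obtain a diagram of $\sigma$.

Suppose that the permutation is non-trivial on a path other than $i\to j$. Let
$s$ be the first vertex of this path that it moves. Then there is an arrow
$s\to s'$, and $x'_s\preceq\tilde x_{s'}$. The set
$$
I=\{(k,c):s\le k<s',\ x'_s+1\preceq c\preceq\tilde x_s\}
$$
is closed and $x(I)=1$. Let $(k,h)\in\B$ be the point that gave the arrow.
By~(\ref{e:lift}) and~(\ref{e:arrow}), we have $(k,\tilde y_k)\in I$. This again
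contradicts Lemma~\ref{l:count}. Hence the permutation just exchanges
$\tilde x_i$ and $\tilde x_j=\tilde x_i-d$, that is, $\sigma=\tilde\nu$.
\end{proof}

\begin{remark}
For $d=1$ this is the condition of~\cite{S1} for moving one node. The congruence
and the injection into $\C'$ also appear in the sufficient condition
of~\cite{S2}, where the injection into $\C$ is again confined to the line $h=0$.
\end{remark}

\begin{remark}\label{r:example}
Let $p=3$ and $\lambda=(6,5,3,2,0)$. The chain $(2,1)$ for $\bar\lambda$ gives
$\nu=(5,4,3,2)$, $\B=\{(3,1),(4,1)\}$ and $\C=\{(2,1),(3,0)\}$. By
Theorem~\ref{t:remove}, $\nu$ is normal.

However, $f_{\nu,\lambda}\notin U^-(5)f_{\mu,\lambda}$ for every normal weight
of the form $\mu=\nu+d(\varepsilon_i-\varepsilon_j)$ with $i<j\le5$ and $d\ge1$.
Indeed, the condition $\mu\longleftarrow\lambda$ and the congruence of
Theorem~\ref{t:move} leave only $\mu=(5,5,3,2)$, $(6,3,3,2)$, $(5,5,2,2)$ and
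$(6,4,3,2)$. The first three come from $\bar\lambda$ by removing the chains
$(1)$, $(2,2)$, $(3,1)$. Each time $|\B|=2$ and $|\C|\le1$, so they are not
normal. For the step from $(6,4,3,2)$ to $\nu$, we have $|\B|=2$ and $|\C|=1$.
In particular, no sequence of steps of the kinds considered in~\cite{S1,S2,S3}
leads from $f_\lambda$ to $f_{\nu,\lambda}$.
\end{remark}

\section{Normal weights}

We first dispose of the highest weights that are not $p$-restricted. Let
$\mu\longleftarrow\lambda$. Multiplying by a power of the determinant, we may
assume that $\lambda_n=0$. Take the $p$-adic expansions
$\lambda_k-\lambda_{k+1}=\sum_mb_{k,m}p^m$ and
$\lambda_k-\mu_k=\sum_md_{k,m}p^m$, and put
$$
\lambda^{(m)}_k=b_{k,m}+\cdots+b_{n-1,m},\qquad\lambda_n^{(m)}=0,\qquad
\mu^{(m)}_k=\lambda^{(m)}_k-d_{k,m}.
$$

\begin{theorem}\label{t:digits}
The weight $\mu$ is normal for $\lambda$ if and only if $\mu^{(m)}$ is normal
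for $\lambda^{(m)}$ for every $m\ge0$.
\end{theorem}
\begin{proof}
We begin by showing that normality of $\mu$ implies
$\mu^{(m)}\longleftarrow\lambda^{(m)}$ for all $m$. Let
$\varphi\in L_n(\lambda)$. The coefficient of $z^e$ in $\varphi(1+zE_k)$ depends
only on the weight component of $\varphi$ lying in $KF_k^{(e)}f_\lambda$. It
therefore vanishes if $\binom{\lambda_k-\lambda_{k+1}}e\equiv0$. Let $g$ be an
upper unitriangular matrix with $g_{k,n}=0$ and all other entries of the last
column equal to $1$. For $\varphi=gf_{\mu,\lambda}$, formula~(\ref{e:f}) gives
$\varphi(1+zE_k)=z^{\lambda_k-\mu_k}$. By Lucas' theorem, $d_{k,m}\le b_{k,m}$,
as required.

So we may assume these inequalities. Write $\lambda=\lambda^{(0)}+p\lambda'$ and
$\mu=\mu^{(0)}+p\mu'$. Then $\mu'\longleftarrow\lambda'$ and
$f_{\mu,\lambda}=f_{\mu^{(0)},\lambda^{(0)}}f_{\mu',\lambda'}^p$. Let $W$ and
$W_0$ be the modules of $p$th powers of the elements of $\nabla_n(\lambda')$ and
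$L_n(\lambda')$. We claim that the multiplication map
$\nabla_n(\lambda^{(0)})\otimes W\to\nabla_n(\lambda)$ is injective. This is
standard (cf.~\cite[II.3]{J}), but here is a direct argument.

Let $Y$ be the space of vectors of $\nabla_n(\lambda^{(0)})$ killed by all
strictly upper triangular elements of $\gl_n$. The Lie algebra kills $W$, so a
non-zero kernel would meet $Y\otimes W$ non-trivially. It is thus enough to show
that $Y=Kf_{\lambda^{(0)}}$. Otherwise $Y$ contains a weight vector $\varphi$
outside this line that is fixed modulo this line by the upper unitriangular
group. The restriction of $\varphi$ to that group is a non-zero homomorphism to
$K$. Being a weight vector, it is a multiple of some $g_{k,k+1}^{p^m}$, and
$m\ge1$ because $E_k\varphi=0$. But a simple root cannot be subtracted $p^m$
times from the $p$-restricted weight $\lambda^{(0)}$ without leaving the set of
weights of $\nabla_n(\lambda^{(0)})$. This proves the claim.

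By Steinberg's tensor product theorem, $L_n(\lambda^{(0)})\otimes W_0$ is
irreducible, so its image is $L_n(\lambda)$. Hence $\mu$ is normal if and only
if $f_{\mu^{(0)},\lambda^{(0)}}\otimes f_{\mu',\lambda'}^p$ lies in
$L_n(\lambda^{(0)})\otimes W_0$. This holds if and only if $\mu^{(0)}$ is normal
for $\lambda^{(0)}$ and $\mu'$ is normal for $\lambda'$. Induction completes the
proof.
\end{proof}

Next we combine several chains.

\begin{definition}\label{d:separated}
A weight $\mu\longleftarrow\lambda$ is \emph{separated} if the rows $k$ with
$\mu_k<\lambda_k$ can be divided into groups so that
\begin{enumerate}
\item for each group $G$, the nodes of $\bar\lambda/\mu$ in the rows of $G$ are
the nodes of a chain for $\bar\lambda$;
\item if $s<i$ lie in different groups, then $\lambda_s-s\not\equiv m-i$ for all
$m\in[\mu_i..\lambda_i)$;
\item if the chains of two different groups have a residue in common, then each
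of these groups is a single row.
\end{enumerate}
We write $\B_G$ and $\C_G$ for the sets $\B$ and $\C$ defined by $\bar\lambda$,
the chain of $G$ and $j=n$.
\end{definition}

\begin{theorem}\label{t:separated}
A separated weight $\mu$ is normal for $\lambda$ if and only if there is a
weakly decreasing injection $\B_G\to\C_G$ for each group $G$.
\end{theorem}
\begin{proof}
\emph{``If part''.} Remove the chains from $\bar\lambda$ one after another in
the order of increasing $\min G$. At the step for $G$, we have $\B=\B_G$. A
point $(s,h)\in\C_G$ can fail to lie in $\C$ only if $s$ belongs to a group
removed earlier. Then the residue of $\lambda_s-s$ is common to both chains, so
both groups are single rows. Since $s\ge r_h=\min G$, this contradicts the
chosen order. Thus $\C_G\subset\C$, and Theorem~\ref{t:remove} applies at every
step.

\emph{``Only if part''.} Let $\sigma$ be normal with $\sigma_i<\lambda_i$.
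Suppose that $\sigma_s=\lambda_s$ for every $s\le i$ such that
$\lambda_s-s\equiv\sigma_i-i$. We claim that $\sigma+\varepsilon_i$ is normal.
Consider the removal of one node from row $n-i$ of
$\sigma^*\longleftarrow\lambda^*$. The set $\B$ consists of the points $(n-s,0)$
with $s\le i$ and $\lambda_s-s\equiv\sigma_i-i$, so our assumption gives
$\B\subset\C$. The claim follows from Theorem~\ref{t:remove} and duality.

Fix $G$. Starting from $\mu$, put back the nodes of the other groups, one group
at a time, always working in the first incomplete row $i$ of that group. The
incomplete rows $s<i$ then belong to different groups from $i$, and
$0<\lambda_i-\sigma_i<p$ for the current weight $\sigma$. By
Definition~\ref{d:separated}(ii), the claim applies at every step. So the weight
obtained from $\bar\lambda$ by removing only the chain of $G$ is normal.
Theorem~\ref{t:remove} now gives the injection.
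\end{proof}

Brundan and Kleshchev~\cite{BK} showed that the socle of the restriction of
$L_n(\lambda)$ to $\GL(n-1)$ can be recovered from the normal weights; see also
the introduction of~\cite{S2}. We include a proof of the form of this fact that
we need. Put $\lambda^\circ=(\lambda_2,\ldots,\lambda_{n-1})$. For $n=2$, the
empty weight is regarded as normal.

\begin{proposition}\label{p:socle}
The $\GL(n-1)$-module $L_{n-1}(\mu)$ embeds in $L_n(\lambda)$ if and only if
$\mu$ is normal for $\lambda$ and $\lambda^\circ$ is normal for $\mu$. The
embedding is unique up to a scalar.
\end{proposition}
\begin{proof}
Let $n>2$ and $\mu\longleftarrow\lambda$. We must show that the
$\GL(n-1)$-module $M$ generated by $f_{\mu,\lambda}$ is irreducible if and only
if $f_{\lambda^\circ,\mu}\in L_{n-1}(\mu)$. Let $v_1,\ldots,v_n$ be the standard
row vectors and $g_1$ the matrix with rows
$v_{n-1}+v_n,v_1,\ldots,v_{n-2},v_n$. By~(\ref{e:f}),
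$$
f_{\mu,\lambda}(g_1g)=\pm f_{\lambda^\circ,\mu}({}^tg)\qquad
\text{for }g\in\GL(n-1).
$$
The coset $g_1\GL(n-1)$ meets $\Omega$, so restriction to it is injective on
$\nabla_n(\lambda)$. The left and the right translates of a regular function on
a group span spaces of equal dimension. Therefore $M$ has the same dimension as
the submodule $M'$ of $\nabla_{n-1}(\mu)$ generated by $f_{\lambda^\circ,\mu}$.
Since $L_{n-1}(\mu)$ is a quotient of $M$ and a submodule of $M'$, the result
follows.
\end{proof}

\begin{corollary}\label{c:main}
Let $\mu\longleftarrow\lambda$.
\begin{enumerate}
\item Let $\mu=\bar\lambda-d\varepsilon_i$, where $d=\sum_md_mp^m$ with
$0\le d_m<p$ is arbitrary. Then $\mu$ is normal if and only if, for each $m$
with $d_m>0$, the condition of Theorem~\ref{t:remove} holds for the removal of
$d_m$ nodes from row $i$ of $\lambda^{(m)}$.
\item If $\bar\lambda/\mu$ has fewer than $p$ nodes and their residues are
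distinct, then $\mu$ is separated, so Theorem~\ref{t:separated} decides whether
it is normal.
\item If $p>2$, the conclusion of {\rm(ii)} holds for every $\mu$ of level at
most $2$.
\end{enumerate}
In each of these cases, $L_{n-1}(\mu)$ lies in the socle of the restriction of
$L_n(\lambda)$ if and only if the criterion holds both for
$\mu\longleftarrow\lambda$ and for $(\lambda^\circ)^*\longleftarrow\mu^*$.
\end{corollary}
\begin{proof}
Part~(i) follows from Theorems~\ref{t:remove} and~\ref{t:digits}.

(ii) Join two rows $s<i$ of $\bar\lambda/\mu$ if $\lambda_s-s\equiv\mu_i-i$.
Since the residues are distinct, each row is joined to at most one smaller and
at most one greater row. So the connected components give chains. Distinctness
of the residues also gives conditions~(ii) and~(iii) of
Definition~\ref{d:separated}.

(iii) Only the case of two nodes of equal residue remains. They lie in different
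rows, and we take these rows as the groups.

For the last assertion, we use Proposition~\ref{p:socle} and duality. For
$2\le s<n$, the weights $\mu^*$ and $(\lambda^\circ)^*$ differ in row $n-s$ by
$\lambda_s-\mu_s$ nodes. Their contents are obtained from those in row $s$ of
$\bar\lambda/\mu$ by the map $c\mapsto1-n-c$. Hence the hypothesis of each of
(i)--(iii) passes to this pair of weights.
\end{proof}

\begin{thebibliography}{12}

\bibitem{BK}
J. Brundan and A. Kleshchev, Some remarks on branching rules and tensor products
for algebraic groups, {\em J. Algebra}, {\bf 217} (1999), 335--351.

\bibitem{BKS}
J. Brundan, A. Kleshchev and I. Suprunenko, Semisimple restrictions from
${\rm GL}(n)$ to ${\rm GL}(n-1)$, {\em J. Reine Angew. Math.}, {\bf 500} (1998),
83--112.

\bibitem{CL}
R.W. Carter and G. Lusztig, On the modular representations of the general linear
and symmetric groups, {\em Math. Z.}, {\bf 136} (1974), 193--242.

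\bibitem{C}
K.Y. Chan, Construction of simple quotients of Bernstein--Zelevinsky derivatives
and highest derivative multisegments I: reduction to combinatorics,
arXiv:2111.13286.

\bibitem{H}
J.E. Humphreys, Representations of semisimple Lie algebras in the BGG category
$\mathcal O$, Graduate Studies in Mathematics, 94, {\em Amer. Math. Soc.}, 2008.

\bibitem{J}
J.C. Jantzen, Representations of algebraic groups, 2nd ed., Mathematical Surveys
and Monographs, 107, {\em Amer. Math. Soc.}, 2003.

\bibitem{K}
A. Kleshchev, Branching rules for modular representations of symmetric groups.
II, {\em J. Reine Angew. Math.}, {\bf 459} (1995), 163--212.

\bibitem{LM}
E. Lapid and A. M\'\i nguez, On parabolic induction on inner forms of the
general linear group over a non-archimedean local field, {\em Selecta Math.
(N.S.)}, {\bf 22} (2016), 2347--2400.

\bibitem{M}
A.I. Molev, Gelfand--Tsetlin bases for classical Lie algebras, in Handbook of
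Algebra, Vol.~4, {\em Elsevier}, 2006, 109--170.

\bibitem{S1}
V. Shchigolev, Iterating lowering operators, arXiv:math/0605203.

\bibitem{S2}
V. Shchigolev, Generalization of modular lowering operators for ${\rm GL}_n$,
arXiv:math/0703128.

\bibitem{S3}
V. Shchigolev, Rectangular low level case of modular branching problem for
${\rm GL}_n(K)$, arXiv:math/0703758.

\end{thebibliography}
\end{document}
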